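\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,longtable}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\OGr}{\mathrm{OGr}}
\newcommand{\SGr}{\mathrm{SGr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
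\newcommand{\Y}{\mathsf{Y}}

\title[Prime Fano fourfolds in generalized Grassmannians]{A direct classification of prime Fano fourfolds in generalized Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frassineti classified the Fano fourfolds of Picard rank $1$ and index $1$ cut out by completely reducible homogeneous bundles on Grassmannians not of type $A$, and found three new families. We give a proof which needs neither the classification of Calabi--Yau zero loci nor a computer. Two linear identities produce the list in the classical types, a comparison of slopes settles the exceptional types, and the Picard groups of the new families come from a dimension count.
\end{abstract}
\maketitle

\section{Introduction}
A Fano manifold is \emph{prime} if its Picard rank is $1$, and its \emph{index} is the largest integer dividing its canonical class. Prime Fano fourfolds are classified except in index $1$. Many of the known examples of index $1$ are zero loci of sections of homogeneous bundles, like Mukai's models of Fano threefolds. K\"uchle \cite{Kuchle} listed those which lie in ordinary Grassmannians, and Frassineti \cite[Theorem 1.1]{Fr} treated the other Dynkin types. The purpose of this paper is a simpler proof of the latter result.

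\begin{thm}\label{main}
Let $G$ be a simply connected simple complex group, not of type $A$, let $P$ be a maximal parabolic subgroup, and let $E$ be a globally generated, completely reducible homogeneous bundle on $X=G/P$. The zero locus of a general section of $E$ is a prime Fano fourfold of index $1$ if and only if $[X,E]$ is in Table~\ref{table}, up to the exchange of the two half-spin nodes in type $D$.

Each of these fourfolds is deformation equivalent to a complete intersection in projective space, to one of K\"uchle's fourfolds, or to a member of one of the families
\begin{gather*}
\Y_{116}=[\OGr(3,9),\cS^{\oplus4}],\qquad
\Y_{24}=[\OGr(5,10)_+,\cO(1)^{\oplus5}\oplus\cO(2)],\\
\Y_{72}=[\OGr(2,7),\Sym^2\cS].
\end{gather*}
These have volumes $116$, $24$ and $72$. They are distinct from the $32$ families known before \cite{Fr}, which are listed in \cite{Wang}.
\end{thm}

In \cite{Fr} the list is extracted from Benedetti's classification of Calabi--Yau zero loci \cite{Ben}. The models are then compared through isomorphisms established one at a time in \cite{FM,Fr}, and Picard ranks are computed from Koszul complexes and Bott's theorem. For exceptional groups the result is also contained in \cite[Theorem 1.2]{IMOU}, with a computer-aided proof.

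Here we derive the list directly. In the classical types, the conditions on the rank and the determinant of $E$ combine into two identities. The first is of a kind used in \cite{Ben}, following \cite{Kuchle}. The second has right-hand side at most $8$, and it disposes of almost all Grassmannians of $k$-planes with $k\geq4$ at once. One argument replaces the separate isomorphisms for orthogonal Grassmannians of planes. A Lefschetz theorem, whose hypothesis is a dimension count, replaces the Koszul complexes.

\begin{rmk}
For the equivalence to hold literally, the table of \cite{Fr} has to be adjusted. Nine of its $32$ entries have Picard rank greater than $1$, as explained in \cite[Section 6]{Fr}, and the entry (ob9) is a disjoint union of two prime fourfolds. It also leaves out many pairs which reduce to listed ones or to ordinary Grassmannians. Table~\ref{table} consists of the other $22$ entries, with their labels, and of all the omitted pairs. The Hodge numbers and the results on local completeness in \cite{Fr} are not part of the theorem, and we do not revisit them.
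\end{rmk}

\subsection*{Notation}
As in \cite{Fr}, $[X,E]$ is the family of zero loci of general sections of $E$. We call the pair \emph{good} if these are prime Fano fourfolds of index $1$. The ample generator of $\operatorname{Pic}X$ is $\cO(1)$. The tautological bundles are $\cU$ and $\cQ$. On an isotropic Grassmannian we put $\cR=\cU^\perp/\cU$ and $h=c_1(\cU^\vee)$. In the symplectic case $\wedge^2\cR=\cO\oplus\wedge_0^2\cR$. On $\OGr(k,2k+m)$ with $m\geq3$, the symbol $\cS$ stands for the globally generated spinor bundle, or for either of $\cS_\pm$ when $m$ is even. Its rank is $2^{\lfloor (m-1)/2\rfloor}$. Simple roots are numbered as in \cite{Bou}.

\section{Plan of the proof}
This section sets up the two main tools. Section~\ref{sec:iso} identifies some zero loci of dimension greater than four, Section~\ref{sec:class} derives the table, and Section~\ref{sec:new} treats the three new families. Section~\ref{sec:rank}, which is independent of the others, contains two short lemmas used to discard candidates.

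From \cite{Kuchle} we take only the invariants of individual fourfolds. The following ones are prime of index $1$:
\[
\begin{array}{llll}
\text{(b1)}&[\Gr(2,5),\cO(1)\oplus\cO(3)]&
\text{(b11)}&[\Gr(2,8),\cQ^\vee(1)\oplus\cO(1)^{\oplus2}]\\
\text{(b5)}&[\Gr(2,6),\cU^\vee(1)\oplus\cO(1)^{\oplus2}]&
\text{(c1)}&[\Gr(3,6),\cO(1)^{\oplus5}]\\
\text{(b6)}&[\Gr(2,6),\cO(1)^{\oplus3}\oplus\cO(2)]&
\text{(c2)}&[\Gr(3,6),\wedge^2\cU^\vee\oplus\cO(1)\oplus\cO(2)]\\
\text{(b7)}&[\Gr(2,7),\cO(1)^{\oplus6}]&
\text{(c5)}&[\Gr(3,7),\wedge^2\cU^\vee\oplus\cQ^\vee(1)\oplus\cO(1)]\\
\text{(b8)}&[\Gr(2,7),\Sym^2\cU^\vee\oplus\cO(1)^{\oplus3}]&
\text{(c6)}&[\Gr(3,7),(\wedge^2\cU^\vee)^{\oplus2}\oplus\cO(1)^{\oplus2}]\\
\text{(b10)}&[\Gr(2,7),\cQ^\vee(1)\oplus\cO(2)].
\end{array}
\]
The family (b9), which is $[\OGr(2,7),\Sym^2\cU^\vee]$, has Picard rank $8$ (see also \cite[Section 2]{Kuz}). Recall that a general section of $\cQ^\vee(1)$ on $\Gr(2,7)$ vanishes on $G_2/P_2$, so that (b10) is $[G_2/P_2,\cO(2)]$.

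The transversal sections of a given bundle form a Zariski open subset of a vector space, so their zero loci are deformation equivalent. Hence, after cutting by some summands of $E$, we may always take the remaining sections to be general on the resulting variety.

\subsection{Two identities}
Let $[X,E]$ be good, with zero locus $Y$, and let $\iota$ be the index of $X$. Then $E$ has no trivial summand. By Bertini's theorem and adjunction,
\begin{equation}\label{num}
\rk E=\dim X-4,\qquad \det E=\cO(\iota-1).
\end{equation}
As $\iota\geq2$, we have $\dim X\geq5$.

Suppose that $G$ is classical. Then $X$ is $\SGr(k,n)$ or a component of $\OGr(k,n)$, where $n=2k+m$, and $m\neq2$ in the orthogonal case. Put $\epsilon=-1$ in the symplectic case and $\epsilon=1$ in the orthogonal case. Then
\[
\dim X=km+\tfrac12k(k-\epsilon),\qquad -K_X=(k+m-\epsilon)h,\qquad c_1(\cO(1))=\eta h.
\]
Here $\eta=\frac12$ for the \emph{spinor varieties} ($\epsilon=1$, $m\leq1$), and $\eta=1$ otherwise.

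A globally generated irreducible bundle is given by a dominant weight $(\alpha;\beta)$, where $\alpha$ has $k$ coordinates and $\beta$ has $\lfloor m/2\rfloor$. The coordinates are nonincreasing and nonnegative, except that in type $D$ the sign of the last one may be changed. They are all integers or, in the orthogonal case, possibly all in $\frac12+\ZZ$. The rank $r$ of the bundle is the product of the dimensions of the $\mathfrak{gl}_k$-module of highest weight $\alpha$ and of the $\mathfrak{sp}_m$- or $\fso_m$-module of highest weight $\beta$. Put $d=\sum\alpha_j$. In every weight of the fibre the first $k$ coordinates add up to $d$, so the first Chern class is $(dr/k)h$. We call $(d-1)r$ the \emph{cost} of the bundle.

Write
\[
E=(\cU^\vee)^{\oplus a}\oplus F,\qquad t=m-a,
\]
where the irreducible summands of $F$ are different from $\cU^\vee$ and have invariants $(d_i,r_i)$. Conditions \eqref{num} become
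\begin{equation}\label{numF}
\rk F=kt+\tfrac12k(k-\epsilon)-4,\qquad c_1(F)=(k+t-\epsilon-\eta)h.
\end{equation}
Subtracting $\sum r_i$ once, and then twice, from $\sum d_ir_i$ gives
\begin{align}
\sum(d_i-1)r_i&=\tfrac12k(k-\epsilon)-k\eta+4,\tag{A}\label{A}\\
\sum(d_i-2)r_i&=8-k(t+\eta).\tag{B}\label{B}
\end{align}

\begin{lemma}\label{t}
Let $[X,E]$ be good. If $X$ is symplectic, then $t\geq-1$. If $X$ is a spinor variety, then $a=0$. If $X$ is orthogonal with $m\geq3$, then $t\geq2$, and even $t\geq3$ when $k\leq3$.
\end{lemma}
\begin{proof}
The sections of $\cU^\vee$ cut out the isotropic $k$-planes in a general subspace of dimension $2k+t$. These exist only if $t\geq-1$ in the symplectic case, and $t\geq0$ in the orthogonal case.

On a spinor variety it remains to exclude $m=a=1$. The two components of $\OGr(k,2k)$ are then exchanged by an element of $G$, so $Y$ meets both or neither.

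Let $X$ be orthogonal with $m\geq3$, so that $-K_Y=h$. If $t\leq1$, then $h$ is divisible by $2$ on $\OGr(k,2k+t)$. If $t=2$, then $h$ is the sum of the pull-backs of the ample generators under the two $\PP^k$-bundles $\OGr(k,2k+2)\to\OGr(k+1,2k+2)_\pm$. For $k\leq3$ this is excluded by Lemma~\ref{two}.
\end{proof}

\subsection{A Lefschetz theorem}
Let $E$ be a globally generated bundle on a projective manifold $X$. The variety $\PP(E^\vee)$ of lines in the fibres of $E^\vee$ has a natural map $\pi$ to $\PP(H^0(E)^\vee)$. Put
\[
D(E)=\max_j\bigl(\dim\{y:\dim\pi^{-1}(y)=j\}+2j\bigr).
\]
The next lemma is Sommese's argument \cite{Som} combined with a theorem of Goresky and MacPherson.

\begin{lemma}\label{lef}
If $Y$ is the zero locus of a section $s$ of $E$, then $H^i(X,Y;\ZZ)=0$ for $i<2\dim X-D(E)$. In particular, a pair $[G/P,E]$ satisfying \eqref{num} and $D(E)\leq2\dim G/P-4$ is good.
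\end{lemma}
\begin{proof}
By \cite[Part II, Section 1.1*]{GM}, a variety with a proper map to an affine space has the homotopy type of a CW complex of real dimension at most $\max_j(\phi(j)+2j)$. Here $\phi(j)$ is the dimension of the locus over which the fibres have dimension $j$. Apply this to the open subset of $\PP(E^\vee)$ on which $s$ does not vanish. It is proper over the complement of a hyperplane, and it is an affine space bundle over $X\setminus Y$. Hence $H^i(X,Y;\ZZ)=H_{2\dim X-i}(X\setminus Y;\ZZ)$ vanishes in the stated range.

Under the last hypothesis, $H^i(X;\ZZ)\simeq H^i(Y;\ZZ)$ for $i\leq2$. So a general $Y$ is a nonempty connected Fano fourfold whose Picard group is generated by $\cO(1)=-K_Y$.
\end{proof}

\section{Auxiliary isomorphisms}\label{sec:iso}
The first two propositions collect isomorphisms from \cite{FM}, where it is also observed that the varieties in the first are adjoint varieties. We prove them from the classical description of general spinors. All the isomorphisms of this section respect $\cO(1)$, which on a flag variety means $\cO(1,1)$.

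\begin{proposition}\label{adjoint}
The zero locus $Z$ of a general section of $\Sigma$ on $\OGr(2,N)$ is as follows.
\[
\begin{array}{llll}
\toprule
(N,\Sigma)&\fh&\CC^N&Z\\
\midrule
(8,\cS_+),\ (9,\cS)&\fso_7&8&\OGr(2,7)\\
(11,\cS)&\fsl_5&5+5^\vee&\Fl(1,4;5)\\
(7,\cS),\ (8,\cS_+\oplus\cS_-),\ (10,\cS_+^{\oplus2})&\fg_2&7&G_2/P_2\\
(8,\cS_+^{\oplus2}),\ (10,\cS_+\oplus\cS_-)&\fsl_4&4+4^\vee&\Fl(1,3;4)\\
(14,\cS_+)&\fg_2\oplus\fg_2&7+7'&G_2/P_2\sqcup G_2/P_2\\
\bottomrule
\end{array}
\]
In the first row, $\cU^\vee$ restricts to the spinor bundle of $\OGr(2,7)$.
\end{proposition}
\begin{proof}
The two middle columns are classical \cite{Ela,Igusa,SK}. They give the stabilizer $\fh\subset\fso_N$ of a general $v\in H^0(\Sigma)$, and the nontrivial part of the $\fh$-module $\CC^N$.

View $\OGr(2,N)\subset\PP(\fso_N)$ as the set of long root vectors, that is, of elements $x$ of rank $2$ and square zero. An $\fsl_2$-triple through $x$ has weights $-1,0,1$ on $H^0(\Sigma)$, and the fibre of $\Sigma$ at $[x]$ is the quotient of weight $-1$. So $v$ vanishes at $[x]$ exactly when $xv=0$, and
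\[
Z=\OGr(2,N)\cap\PP(\fh).
\]
By the third column, the long root vectors of each simple factor of $\fh$ have rank $2$ and square zero on $\CC^N$, so they lie in $Z$. Conversely, if $[x]\in Z$, then $x$ is nilpotent and $[x,[x,\fh]]\subset\CC x$. For the grading given by an $\fsl_2$-triple of $\fh$ through $x$, this forces $\fh_{\geq2}=\CC x$. This line is stable under a parabolic subalgebra, so $x$ is a long root vector of a simple factor. Thus $Z$ is the union of the adjoint varieties of the simple factors of $\fh$.

In the first row, the fibre of $\cU$ at $[x]$ is the image of $x$ in the spin module of $\fso_7$, which is the fibre of $\cS^\vee$.
\end{proof}

\begin{proposition}\label{spin}
The zero locus $Z$ of a general section of $\cU(1)$ on $\OGr(k,2k)_+$ is a quadric fivefold for $k=5$, and is $\Gr(3,6)$ for $k=6$.
\end{proposition}
\begin{proof}
Write $V=\CC^{2k}=L\oplus L^\vee$ and embed $X=\OGr(k,2k)_+$ in $\PP(\wedge^{\mathrm{odd}}L)$. At a pure spinor $s$, the fibre of $\cU(1)^\vee$ is the Clifford product $V\cdot s\subset\wedge^{\mathrm{ev}}L$. So a section is a linear form $\delta$ on $\wedge^{\mathrm{ev}}L$, and $Z$ is the linear section $\{\delta(V\cdot s)=0\}$ of $X$. By \cite{Igusa}, we may take $\delta=1^*+e_{1234}^*$ for $k=5$, and $\delta=1^*+e_{123456}^*$ for $k=6$.

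For $k=5$ there are nine independent equations. Since $\dim X=10$, the fivefold $Z$ is nonempty. It lies in $\PP^6$ and has $-K_Z=\cO(5)$, so it is a quadric.

For $k=6$ the equations say that $s\in\wedge^3L$. The annihilator of such a pure spinor is stable under the centre of $\mathrm{GL}(L)$. It is therefore of the form $W\oplus W^\perp$ with $W\subset L$, and $s$ spans $\det W$. Hence $Z=\Gr(3,L)$.
\end{proof}

The projection and the exact sequence in the next proof are those of \cite[Section 3]{Fr}.

\begin{proposition}\label{symp}
The three families
\begin{gather*}
[\SGr(2,6),\cR(1)\oplus\cO(2)],\qquad[\SGr(2,8),\cR(1)\oplus\cU^\vee\oplus\cO(1)],\\
[\SGr(3,8),\cR(1)\oplus\wedge^2\cU^\vee\oplus\cU^\vee]
\end{gather*}
are deformation equivalent to \textup{(b10)}, \textup{(b11)} and \textup{(c5)} respectively.
\end{proposition}
\begin{proof}
Write a general three-form on $\CC^6\oplus\CC p$ as $\Omega+p^*\wedge\omega$, with $\omega$ symplectic. Its contraction with $(u_1+\lambda_1p)\wedge(u_2+\lambda_2p)$ is
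\[
\Omega(u_1,u_2,\cdot)+\omega(\lambda_1u_2-\lambda_2u_1,\cdot)+\omega(u_1,u_2)p^*.
\]
The planes for which this vanishes form $G_2/P_2$, and none contains $p$. Projection from $p$ maps them bijectively onto the isotropic planes $U=\langle u_1,u_2\rangle$ such that $\Omega(u_1,u_2,\cdot)$ vanishes on $U^\perp$. These form the zero locus of a general section of $\cR(1)$. Both varieties are smooth, so they are isomorphic. This settles the first case.

On $\SGr(k,8)$ there is an exact sequence
\[
0\longrightarrow\wedge^{k-1}\cU^\vee\longrightarrow\cQ^\vee(1)\longrightarrow\cR(1)\longrightarrow0.
\]
Scaling its class degenerates $\cQ^\vee(1)$ to the direct sum. Every section of the direct sum extends to this family, because $H^1(\wedge^{k-1}\cU^\vee)=0$. So we may replace $\cR(1)\oplus\wedge^{k-1}\cU^\vee$ by $\cQ^\vee(1)$. For $k=2$ we obtain (b11). For $k=3$ we obtain $[\Gr(3,8),\wedge^2\cU^\vee\oplus\cQ^\vee(1)\oplus\cU^\vee]$, which is (c5) because $\cQ$ restricts to $\cQ\oplus\cO$ on $\Gr(3,7)$.
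\end{proof}

\section{Deriving the list}\label{sec:class}
We show that every good pair is in Table~\ref{table}. Along the way we check the column ``Family'', except for the row (sb4), which is left to Section~\ref{sec:E7}. Once $F$ is known, $t$ and $a$ are given by \eqref{numF}.

\begin{lemma}
The good pairs with $G$ classical and $k=1$ are in Table~\ref{table}.
\end{lemma}
\begin{proof}
A nontrivial module has dimension at least $m$ for $\mathfrak{sp}_m$, and at least $m-2$ for $\fso_m$ with $m\geq5$. This exceeds $\dim X-4$. So $E$ is a sum of line bundles, and \eqref{A} is the condition in the table.
\end{proof}

\begin{lemma}
The good pairs on $\SGr(k,n)$ with $k\geq2$ are in Table~\ref{table}.
\end{lemma}
\begin{proof}
Every $d_i$ is at least $2$, and $d\geq k$ whenever $\beta\neq0$. By \eqref{A}, the total cost is $\binom k2+4$.

\emph{Case $k=2$.} The bundles of positive cost at most $5$ are
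\[
\begin{array}{c|ccccc|c|cc}
&\multicolumn{5}{c|}{\text{any }m}&m=2&\multicolumn{2}{c}{m=4}\\
&\cO(1)&\cO(2)&\Sym^2\cU^\vee&\cU^\vee(1)&\cO(3)&\cR(1)&\cR(1)&\wedge_0^2\cR(1)\\
\hline
\text{cost}&1&3&3&4&5&2&4&5
\end{array}
\]
For $m=2$ we have $\rk E=3$, so $\cR(1)$ can only be completed by $\cO(2)$. Apart from this restriction, all the sums of cost $5$ are in the table.

\emph{Case $k=3$.} The bundles of positive cost at most $7$ are $\cO(1)$, $\wedge^2\cU^\vee$, $\cR(1)$ for $m=2$, $\cO(2)$ and $\Sym^2\cU^\vee$. Their costs are $2,3,4,5,6$. The decompositions $7=2+5=2+2+3=3+4$ give the three rows of the table.

\emph{Case $k\geq4$, some $d_i=2$.} That summand is $\wedge^2\cU^\vee$ or $\Sym^2\cU^\vee$, and it leaves a cost of $4$ or $4-k$. The bundle $\cO(1)$ costs $k-1$, and any other summand costs at least $6$. There are thus two possibilities. The first is $k=4$, $t=1$, $F=\Sym^2\cU^\vee$. Then $Y\subset\OGr(4,9)$, so $-K_Y=h$ is divisible by $2$. The second is $k=5$, $t=0$, $F=\wedge^2\cU^\vee\oplus\cO(1)$, which is excluded by Lemma~\ref{torus}.

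\emph{Case $k\geq4$, all $d_i\geq3$.} Since $d_i-1\leq2(d_i-2)$, the two identities give $\binom k2+4\leq16-2k(t+1)$. Hence $t=-1$ and $k\leq5$. If $k=5$, then $F$ has rank $6$ and $c_1(F)=4h$. Some summand then has $d<5$, and it must be $\wedge^4\cU^\vee$. This leaves a trivial summand, which is impossible. If $k=4$, then $F$ has rank $2$ and $c_1(F)=3h$. An irreducible bundle of rank $2$ has constant $\alpha$, hence even $c_1$. So $F=\cO(1)\oplus\cO(2)$.

It remains to identify the families. In the last case, the isotropic $4$-planes of a general $7$-dimensional subspace form $\SGr(3,6)$, and we get (c2). The other rows without $\cR$ are $[\Gr(k,2k+t),\wedge^2\cU^\vee\oplus F]$, which are K\"uchle's families by definition. The rows with $\cR(1)$ are covered by Proposition~\ref{symp}.
\end{proof}

\begin{lemma}
The good pairs on $\OGr(k,2k+m)$ with $k\geq2$ and $m\geq3$ are in Table~\ref{table}.
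\end{lemma}
\begin{proof}
If $\beta\neq0$, then $d\geq k/2$. So for $k\geq4$ every $d_i$ is at least $2$, whereas the right-hand side of \eqref{B} is negative by Lemma~\ref{t}. Hence $k\leq3$ and $t\geq3$.

Put $N=2k+t$. A spinor bundle restricts to a sum of spinor bundles on $\OGr(k,N)$. If $N$ is even and $N<n$, then $\cS_+$ and $\cS_-$ occur equally often in this sum.

\emph{Case $k=3$.} The total cost is $4$, and $c_1(F)=(t+1)h$ with $t+1\geq4$. The possible summands are $\cS$, $\cO(1)$ and $\wedge^2\cU^\vee$. For these, the pair (cost, $c_1/h$) is $(r/2,r/2)$, $(2,1)$ and $(3,2)$. Therefore $t=3$ and $F$ is a sum of spinor bundles of total rank $8$. It restricts to $\cS^{\oplus4}$ on $\OGr(3,9)$, and we get $\Y_{116}$.

\emph{Case $k=2$.} The total cost is $3$. Spinor bundles cost $0$, and $\cO(1)$ costs $1$. The only other possible summands cost $3$. They are $\cO(2)$, $\Sym^2\cU^\vee$ and, for $n=7,8$, $\Sym^2\cS$. Thus $F=\Sigma\oplus B$, where $\Sigma$ is a sum of spinor bundles and $B$ is $\cO(1)^{\oplus3}$ or one of these three bundles.

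Since $c_1(F)=th$, the rank of $\Sigma$ is $2(t-2)$ if $B=\cO(2)$, and $2(t-3)$ otherwise. It is also a multiple of $2^{\lfloor(t-1)/2\rfloor}$. Hence
\[
N\in\{7,8,10,14\}\ \text{ if }B=\cO(2),\qquad N\in\{7,8,9,11\}\ \text{ otherwise}.
\]
So either $N=7$ and $\Sigma=0$, or the restriction of $\Sigma$ to $\OGr(2,N)$ is listed in Proposition~\ref{adjoint}. The flag varieties there are excluded by Lemma~\ref{two}, and the last row gives a disconnected $Y$.

If $B=\cO(2)$, we are left with the third row, which gives (b10). Otherwise $Y$ is the zero locus of $B$ on a copy of $\OGr(2,7)$. For $B=\cO(1)^{\oplus3}$ this is (b8). For $B=\Sym^2\cU^\vee$ it is (b9) if $\Sigma=0$, and $\Y_{72}$ if $\Sigma\neq0$. For $B=\Sym^2\cS$ and $\Sigma=0$ it is $\Y_{72}$. Finally, by triality, the bundles $\cS_+\oplus\Sym^2\cS_+$ and $\cS_+\oplus\Sym^2\cS_-$ on $\OGr(2,8)$ give (b9) and $\Y_{72}$ respectively. We discard (b9). The restriction rule above turns the remaining cases into the rows of the table.
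\end{proof}

\begin{lemma}
The good pairs on spinor varieties are in Table~\ref{table}.
\end{lemma}
\begin{proof}
Here $E=F$ and $t=m$, and a summand which is not a line bundle has rank at least $k$. On the six-dimensional quadrics $\OGr(3,7)$ and $\OGr(4,8)_+$, the bundle $E$ is therefore a sum of two line bundles of total degree $5$. Suppose now that $\dim X>6$.

\emph{Case $m=1$, $k\geq4$.} Every $d_i$ is at least $2$, and the right-hand side of \eqref{B} is $8-3k/2$. So $k\leq5$. For $k=5$ this number is $\frac12$ and $\rk E=11$. This forces $E=\cO(1)\oplus\wedge^2\cU^\vee$, which Lemma~\ref{torus} excludes. For $k=4$ it is $2$, the $d_i$ are integers, and $\rk E=6$. A summand of rank greater than $1$ would have $d=2$. It would then be $\wedge^2\cU^\vee$ and exhaust $E$, contradicting \eqref{B}. Hence $E=\cO(1)^{\oplus5}\oplus\cO(2)$. As $\OGr(4,9)\simeq\OGr(5,10)_+$, this is $\Y_{24}$.

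\emph{Case $m=0$, $k\geq5$.} Since $\rk E=\binom k2-4<\binom k2$, the summands are among $\cO(j)$, $\cU^\vee(j)$ and $\cU(j)$ with $j\geq1$. These have $d=jk/2$, $jk/2+1$ and $jk/2-1$. The right-hand side of \eqref{B} is $8-k/2$. For $k\geq7$ the left-hand side is at least $17/2$, which is too large. For $k=6$, \eqref{B} allows at most five line bundles, and no summand of rank $6$ but $\cU(1)$. So $E=\cU(1)\oplus\cO(1)^{\oplus5}$. For $k=5$, the bundle $E$ has rank $6$ and degree $7$, while $\cU(1)$ has degree $3$ and the other summands of rank $5$ have degree at least $7$. So $E$ is $\cO(1)^{\oplus5}\oplus\cO(2)$ or $\cU(1)\oplus\cO(4)$. Proposition~\ref{spin} identifies the two families involving $\cU(1)$.
\end{proof}

For exceptional groups we compare degree with rank, as is done for trivial canonical class in \cite{LP}.

\begin{lemma}
The good pairs with $G$ exceptional are $[G_2/P_1,\cO(4)]$ and $[G_2/P_2,\cO(2)]$.
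\end{lemma}
\begin{proof}
The quadric $G_2/P_1$ and the variety $G_2/P_2$ are fivefolds of index $5$ and $3$, which gives the two pairs.

On $G/P_k$, the irreducible bundle $E_\lambda$ of highest weight $\lambda=\sum\lambda_j\omega_j$ has slope
\[
\frac{\deg E_\lambda}{\rk E_\lambda}=\sum\lambda_j\mu_j,\qquad\text{where }\mu_j=\frac{(\omega_j,\omega_k)}{(\omega_k,\omega_k)}.
\]
Indeed, all the weights of its fibre have the same product with $\omega_k$. So \eqref{num} requires $\frac{\iota-1}{\dim X-4}\geq\min_j\mu_j$. Here are these two numbers, computed from the tables of \cite{Bou}, up to the symmetry of $E_6$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc}
k&1&2&3&4&5&6&7&8\\
\hline
F_4&\frac7{11},\frac12&\frac4{16},\frac13&\frac6{16},\frac12&\frac{10}{11},1\\
E_6&\frac{11}{12},\frac12&\frac{10}{17},\frac12&\frac8{21},\frac25&\frac6{25},\frac13\\
E_7&\frac{16}{29},\frac12&\frac{13}{38},\frac37&\frac{10}{43},\frac13&\frac7{49},\frac14&\frac9{46},\frac13&\frac{12}{38},\frac12&\frac{17}{23},\frac23\\
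E_8&\frac{22}{74},\frac12&\frac{16}{88},\frac38&\frac{12}{94},\frac27&\frac8{102},\frac15&\frac{10}{100},\frac14&\frac{13}{93},\frac13&\frac{18}{79},\frac12&\frac{28}{53},1
\end{array}
\]
Five varieties pass this test, and on each of them $E$ needs a summand of slope less than $1$.

On $F_4/P_1$, $E_6/P_2$ and $E_7/P_1$, such summands have slope $\frac12$ and rank $6$, $6$ and $12$ respectively. As $\rk E=11,17,29$, there are at most $1,2,2$ of them. So $\rk E-\deg E\leq3,6,12$, whereas \eqref{num} requires $4,7,13$.

On $E_7/P_7$, the only such bundle is $E_{\omega_1}$, of rank $27>23$.

On $E_6/P_1$, the only such bundle of rank at most $12$ is $E_{\omega_6}$, of rank $10$. Its space of sections splits under the Levi subgroup as $10+16+1$, with central weights $-2,1,4$. The sections vanishing at the base point form the part of positive weight, on which the invariant cubic of $E_6$ is zero. By homogeneity, a section on which the cubic is nonzero vanishes nowhere. So $Y$ is empty.
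\end{proof}

\section{The three new families}\label{sec:new}
\begin{proposition}\label{prime}
The pairs $\Y_{24}$, $\Y_{116}$, $\Y_{72}$ and $[\SGr(2,8),\wedge_0^2\cR(1)\oplus\cU^\vee]$ are good.
\end{proposition}
\begin{proof}
All four satisfy \eqref{num}. For $\Y_{24}$ the usual Lefschetz theorem applies. For the others we use Lemma~\ref{lef}.

On $\OGr(k,2k+3)$, the variety $\PP(\cS^\vee)$ parametrizes isotropic flags $U_k\subset U_{k+1}$. Its map $\pi$ is the $\PP^k$-bundle over $\OGr(k+1,2k+3)$, embedded by pure spinors. In particular the plane of spinors $\cS^\vee_x$ determines the point $x$. Hence a tensor of rank $2$ in $\cS_x^\vee\otimes\CC^4$ or in $\Sym^2\cS_x^\vee$ determines $x$.

For $\Y_{116}$, the tensors of rank $1$ form $\OGr(4,9)\times\PP^3$, over which the fibres are $\PP^3$. So
\[
D=\max(12+7,\ 13+2\cdot3)=19\leq2\cdot12-4.
\]
For $\Y_{72}$, they form $\OGr(3,7)$, over which the fibres are $\PP^2$. So
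\[
D=\max(7+2,\ 6+2\cdot2)=10=2\cdot7-4.
\]

In the last case, a point of $\PP(E^\vee)$ over $U$ is a pair $[\xi,u]$, with $\xi\in\det U\wedge\wedge_0^2(U^\perp/U)\subset\wedge^4\CC^8$ and $u\in U$. If $\xi$ is not decomposable, it determines $U$. If it is decomposable and nonzero, it represents a Lagrangian subspace containing $U$. So the positive-dimensional fibres lie over the points $[\xi,u]$, $[\xi,0]$ and $[0,u]$, with $\xi$ Lagrangian and $u\neq0$. These strata have dimensions $14$, $10$ and $7$, and the fibres are $\PP^2$, $\Gr(2,4)$ and $\PP^5$. As $\dim\PP(E^\vee)=17$, we get $D=18=2\cdot11-4$.
\end{proof}

Together with Section~\ref{sec:class}, this proves the equivalence in Theorem~\ref{main}.

\begin{proposition}
The volumes of $\Y_{24}$, $\Y_{72}$ and $\Y_{116}$ are $24$, $72$ and $116$.
\end{proposition}
\begin{proof}
The spinor tenfold has degree $12$, which gives $24$. On $\OGr(2,7)$ we have $c_3(\Sym^2\cS)=4h\,c_2(\cS)$. By Proposition~\ref{adjoint}, $c_2(\cS)$ is the class of $G_2/P_2$, which has degree $18$. This gives $72$.

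On $\OGr(3,9)$ put $c=c_2(\cS)$, $z=h^2-4c$ and $u_i=c_i(\cU^\vee)$. The bundle $\cR=(\Sym^2\cS)(-1)$ has total Chern class $1-z$. Whitney's formula for the filtration $\cU\subset\cU^\perp\subset\cO^{\oplus9}$ gives
\[
2u_2-h^2=z,\qquad u_2^2-2hu_3=z^2,\qquad u_3^2=-z^3,\qquad z^4=0.
\]
Thus $u_2=z+2c$ and $hu_3=2c(z+c)$. Squaring the last relation yields
\[
c^4+2c^3z+c^2z^2+cz^3=0.
\]
Now $u_3^2$ is the class of the quadric $\OGr(3,7)$. On it $\cR$ is trivial, so $c=(h/2)^2$. Hence $c^3z^3=-2$. Multiplying the displayed relation by $z^2$, $cz$ and $c^2$ gives in turn $c^4z^2=4$, $c^5z=-6$ and $c^6=10$. The volume is $c^4(z+4c)^2=4-48+160=116$.
\end{proof}

\begin{proposition}
None of the three families is among the $32$ families of \cite{Wang}.
\end{proposition}
\begin{proof}
The $19$ weighted complete intersections and Pfaffian fourfolds in that list have volume at most $16$ (see also \cite{Qur}). The other $13$ come from \cite{Kuchle} and have volumes
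\[
15,\ 20,\ 28,\ 32,\ 33,\ 36,\ 42,\ 42,\ 56,\ 57,\ 61,\ 66,\ 72.
\]
So we only need to separate $\Y_{72}$ from the last one, which is (c3), namely $[\Gr(4,7),(\wedge^3\cU^\vee)^{\oplus2}]$. We use the third Betti number.

For (c3), a tensor of rank $2$ in $\wedge^3U\otimes\CC^2$ determines $U$. Those of rank $1$ form $\Gr(3,7)\times\PP^1$, with fibres $\PP^3$. So $D=19$, and Lemma~\ref{lef} gives $b_3=0$.

For $Y$ in $\Y_{72}$ we use the fivefold of \cite[Section 5.1]{Fr}. The section defining $Y$ is given by a general quadric in the space $\PP^7$ of spinors. It cuts the quadric $\OGr(3,7)$ in a smooth fivefold $W$, and $b_5(W)=6$ by \cite{Reid}. The points of $Y$ correspond to the lines $\PP(\cS_x^\vee)$ contained in $W$. The lines $\PP(\cS_x^\vee)$ through a given point of $W$ form a plane, in which those contained in $W$ are defined by one linear and one quadratic equation. So $\PP(\cS^\vee|_Y)\to W$ is surjective. Therefore $H^5(W;\mathbb Q)$ injects into $H^5(Y;\mathbb Q)\oplus H^3(Y;\mathbb Q)$, and $b_3(Y)=b_5(Y)\neq0$.
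\end{proof}

\subsection{The symplectic model of volume 72}\label{sec:E7}
To finish the proof of Theorem~\ref{main}, we must check that (sb4) is not a fourth new family. In \cite{Fr} this is deduced from an isomorphism of sixfolds, which we do not use. We show instead that (sb4) and $\Y_{72}$ are limits of the same family of intersections. Degenerating an intersection of translates to a zero locus is a known device \cite{IIM,Man}. The choice of $E_7$ was suggested by the loci attached to four-forms in \cite{BBFM}.

\begin{proposition}
The family $[\SGr(2,8),\wedge^2_0\cR(1)\oplus\cU^\vee]$ is deformation equivalent to $\Y_{72}$.
\end{proposition}
\begin{proof}
\emph{The family.} Let $V=\CC^8$. We use Cartan's model \cite{Adams} of $\mathfrak e_7=\fsl(V)\oplus\wedge^4V^\vee$ acting on $\wedge^2V\oplus\wedge^2V^\vee$. A four-form $\phi$ acts by
\[
\phi\cdot(x,y)=(y\lrcorner\,\phi^*,\ x\lrcorner\,\phi),
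\]
where $\phi^*\in\wedge^4V$ corresponds to $\phi$ under a volume form. Changing the volume form amounts to rescaling $y$, which preserves the varieties $\Gamma$, $J$ and $J'$ defined below.

The closed orbit $M=E_7/P_7$ has dimension $27$ and contains $\Gamma=\Gr(2,V)\subset\PP(\wedge^2V)$. Let $J$ be the variety of points $[x,y]$ such that $x$ and $y$ have rank $2$ and the plane $U$ of $x$ lies in $K=\ker y$. It is an $\mathrm{SL}(V)$-orbit of dimension $21$. It lies in $M$, because $\exp(e_{1278}^*)(e_{12},0)=(e_{12},e_{78}^*)$. On $\overline J\setminus J$, either $x$ or $y$ vanishes.

Fix a general hyperplane $V_7\subset V$, and let $J'\subset J$ be defined by $U\subset V_7$. Consider the $g\in E_7$ such that $g\Gamma$ avoids $\overline J\setminus J$ and is transversal to $J'$. They form a Zariski open set, so the fourfolds $g\Gamma\cap J'$ are all deformation equivalent.

\emph{The normal bundle of $J$.} At $[x,y]\in J$, the space $\wedge^4V^\vee$ surjects onto the six-dimensional normal space of $J$ in $M$. If $\phi$ is in the kernel, then $x\lrcorner\,\phi$ is tangent at $y$ to the cone of forms of rank $2$, so it vanishes on $\wedge^2K$. This imposes six independent conditions on $\phi$. Hence
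\[
\cN_{J/M}=\wedge^2(K/U)^\vee\otimes\det U^\vee.
\]

\emph{Two special translates.} Let $b$ be a nondegenerate form on $V$, skew or symmetric, and let $X$ be $\SGr(2,8)$ or $\OGr(2,8)$ accordingly. Use $b$ to identify $\wedge^2V$ with $\wedge^2V^\vee$. Let $\Phi$ be $-\frac12b\wedge b$ in the skew case, and the $\mathrm{Spin}(7)$-invariant Cayley form in the symmetric case. For a suitable volume form, $\Phi\cdot(x,y)=(\gamma y,\gamma x)$, where $\gamma$ is contraction with $\Phi$.

In both cases $\gamma$ has eigenvalues $1$ and $-3$. In the skew case the eigenspaces are $\wedge_0^2V$ and the invariant line. In the symmetric case, for the right sign of $\Phi$, they are $\mathfrak{spin}_7\subset\fso_8$ and its orthogonal complement \cite{Bryant}. Let $\sigma$ be the involution equal to $1$ on the first eigenspace and to $-1$ on the second. Then $g_0=\exp(i\pi\Phi/4)$ sends $(x,0)$ to $(\sigma x,i\sigma x)/\sqrt2$, so
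\[
g_0\Gamma=\{[x,ix]:[x]\in\sigma\Gamma\}.
\]
In the skew case, $\sigma$ commutes with $\mathrm{Sp}(V)$ and fixes $X$ pointwise. In the symmetric case it is an automorphism of $\fso_8$, conjugate by triality to the one induced by a reflection. In both cases $\sigma X=X$, and $g_0\Gamma$ is stable under the connected isometry group of $b$.

The linear space $\{y=ix\}$ avoids $\overline J\setminus J$. It meets $J$ in the scheme of planes with $U\subset U^\perp$, which is $X$. Since $X\subset\sigma\Gamma$, we get $g_0\Gamma\cap J=X$ as schemes. Consider the excess bundle
\[
\cN=\cN_{J/M}|_X\big/\cN_{X/g_0\Gamma}.
\]
It is a homogeneous quotient of $(\wedge^2\cR)(1)$, of rank $5$ in the skew case and $3$ in the symmetric case. Now $(\wedge^2\cR)(1)$ equals $\cO(1)\oplus\wedge^2_0\cR(1)$ or $\Sym^2\cS_+\oplus\Sym^2\cS_-$. So $\cN$ is $\wedge_0^2\cR(1)$ or $\Sym^2\cS_\pm$.

The intersection $X'=g_0\Gamma\cap J'$ is the smooth zero locus of a section of $\cU^\vee$ on $X$, and its excess bundle is $\cN|_{X'}$. The vector fields from $\mathfrak e_7$ generate this bundle, so a general $\xi\in\mathfrak e_7$ induces a transversal section of it. The zero locus $Y_0$ of this section is of type (sb4) in the skew case, and of type $\Y_{72}$ in the symmetric case.

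\emph{The limit.} Near a point of $X'$, choose equations $(f_1,f_2)$ for $\exp(-\tau\xi)J'$ on $g_0\Gamma$, depending on $\tau$, such that at $\tau=0$ the $f_1$ are independent equations of $X'$ and the $f_2$ vanish identically. For $\tau\neq0$, the equations $(f_1,f_2/\tau)$ define $g_0\Gamma\cap\exp(-\tau\xi)J'$. For $\tau=0$ they define $Y_0$ transversally. So the closure of the family over $\tau\neq0$ is smooth and proper over a small disc, with central fibre $Y_0$. Thus in both cases $Y_0$ deforms to $g\Gamma\cap J'$, with $g=\exp(\tau\xi)g_0$.
\end{proof}

\section{Candidates which are not prime of index one}\label{sec:rank}
We end with the two lemmas used above to discard candidates.

\begin{lemma}\label{two}
Let $Y$ be a smooth projective fourfold with $-K_Y=h_1+h_2$. Suppose that each $h_i$ is the pull-back of an ample line bundle under a morphism whose fibres have dimension at most $3$. Then $Y$ is not a prime Fano fourfold of index $1$.
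\end{lemma}
\begin{proof}
Both classes are nef and nonzero. If $Y$ is prime, they are positive multiples of the ample generator, so the index is at least $2$.
\end{proof}

\begin{lemma}\label{torus}
If $X$ is $\SGr(5,10)$ or $\OGr(5,11)$, then the fourfolds in $[X,\wedge^2\cU^\vee\oplus\cO(1)]$ have $b_2=5$.
\end{lemma}
\begin{proof}
In a suitable standard basis, a general section of $\wedge^2\cU^\vee$ is a form $\sum\lambda_ie_i^*\wedge f_i^*$. Its zero locus $Z$ is a smooth fivefold. It is stable under the maximal torus and contains the $32$ fixed points of $X$. At these points the weights of $\cU^\vee$ are $\chi_i=\pm\varepsilon_i$, with all choices of signs. Removing the weights of $\wedge^2\cU^\vee$ from those of $T_X$ leaves the $2\chi_i$ in the symplectic case, and the $\chi_i$ in the orthogonal case. So the Bia{\l}ynicki-Birula decomposition of $Z$ has five cells of dimension one, and $b_2(Z)=5$. The Lefschetz hyperplane theorem concludes the proof. (In fact $Z\simeq(\PP^1)^5$, see \cite{Kuz,FM}.)
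\end{proof}

\bigskip
In the table, $E=(\cU^\vee)^{\oplus a}\oplus F$. When no range is given, $n$ takes all values for which $a\geq0$, with $n$ even in the symplectic case. The abbreviation c.i.\ means a complete intersection in projective space. The last column gives the labels of those pairs in the row which appear in \cite{Fr}.

{\small
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{4pt}
\begin{longtable}{lllll}
\caption{The good pairs}\label{table}\\
\toprule
$X$&$F$&$a$&Family&Label\\
\midrule
\endfirsthead
\toprule
$X$&$F$&$a$&Family&Label\\
\midrule
\endhead
\bottomrule
\endfoot
\multicolumn{5}{l}{\textbf{Symplectic Grassmannians}}\\
$\SGr(1,n)$&$\bigoplus\cO(d_i)$, $d_i\geq2$, $\sum(d_i-1)=4$&$n-5-\rk F$&c.i.&\\
$\SGr(2,n)$&$\cO(3)$&$n-5$&(b1)&\\
$\SGr(2,n)$&$\cU^\vee(1)\oplus\cO(1)$&$n-6$&(b5)&\\
$\SGr(2,n)$&$\cO(1)^{\oplus2}\oplus\cO(2)$&$n-6$&(b6)&\\
$\SGr(2,n)$&$\cO(1)^{\oplus5}$&$n-7$&(b7)&\\
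$\SGr(2,n)$&$\Sym^2\cU^\vee\oplus\cO(1)^{\oplus2}$&$n-7$&(b8)&\\
$\SGr(2,6)$&$\cR(1)\oplus\cO(2)$&$0$&(b10)&sb2\\
$\SGr(2,8)$&$\cR(1)\oplus\cO(1)$&$1$&(b11)&sb5\\
$\SGr(2,8)$&$\wedge_0^2\cR(1)$&$1$&$\Y_{72}$&sb4\\
$\SGr(3,n)$&$\cO(1)\oplus\cO(2)$&$n-6$&(c2)&\\
$\SGr(3,n)$&$\wedge^2\cU^\vee\oplus\cO(1)^{\oplus2}$&$n-7$&(c6)&\\
$\SGr(3,8)$&$\cR(1)\oplus\wedge^2\cU^\vee$&$1$&(c5)&sc1\\
$\SGr(4,n)$&$\cO(1)\oplus\cO(2)$&$n-7$&(c2)&\\
\addlinespace
\multicolumn{5}{l}{\textbf{Orthogonal Grassmannians with $m\geq3$}}\\
$\OGr(1,n)$&$\bigoplus\cO(d_i)$, $d_i\geq2$, $\sum(d_i-1)=3$&$n-6-\rk F$&c.i.&\\
$\OGr(2,n)$&$\cO(1)^{\oplus3}$&$n-7$&(b8)&\\
$\OGr(2,n)$, $n=8,9,10$&$\cS\oplus\cO(1)^{\oplus3}$&$0,0,1$&(b8)&ow14, ob2\\
$\OGr(2,n)$, $n=8,9,10$&$\cS\oplus\Sym^2\cU^\vee$&$0,0,1$&$\Y_{72}$&ow10, ob1\\
$\OGr(2,n)$, $n=7,8$&$\Sym^2\cS$&$0,1$&$\Y_{72}$&ox5\\
$\OGr(2,8)$&$\cS_+\oplus\Sym^2\cS_-$&$0$&$\Y_{72}$&ow12\\
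$\OGr(2,n)$, $n=7,8,9,10$&$\cS\oplus\cO(2)$&$0,1,1,2$&(b10)&ox3\\
$\OGr(2,8)$&$\cS_+\oplus\cS_-\oplus\cO(2)$&$0$&(b10)&ow7\\
$\OGr(2,10)$&$\cS_+^{\oplus2}\oplus\cO(2)$&$0$&(b10)&ob5\\
$\OGr(3,n)$, $9\leq n\leq14$&spinor bundles of total rank $8$&$n-9$&$\Y_{116}$&ox6\\
\addlinespace
\multicolumn{5}{l}{\textbf{Spinor varieties}}\\
$\OGr(3,7)$, $\OGr(4,8)_+$&$\cO(1)\oplus\cO(4)$&$0$&c.i.&oz1\\
$\OGr(3,7)$, $\OGr(4,8)_+$&$\cO(2)\oplus\cO(3)$&$0$&c.i.&oy2\\
$\OGr(4,9)$, $\OGr(5,10)_+$&$\cO(1)^{\oplus5}\oplus\cO(2)$&$0$&$\Y_{24}$&oy3, oz4\\
$\OGr(5,10)_+$&$\cU(1)\oplus\cO(4)$&$0$&c.i.&oz2\\
$\OGr(6,12)_+$&$\cU(1)\oplus\cO(1)^{\oplus5}$&$0$&(c1)&oz5\\
\addlinespace
\multicolumn{5}{l}{\textbf{Exceptional Grassmannians} (here $E=F$)}\\
$G_2/P_1$&$\cO(4)$&&c.i.&g1\\
$G_2/P_2$&$\cO(2)$&&(b10)&g2\\
\end{longtable}
}

\end{document}
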